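\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}

\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\Alt}{\operatorname{Alt}}
\newcommand{\rk}{\operatorname{rk}}

\title{The smallest transitive groups with large distinguishing number}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A labelling of a set {\em distinguishes} a permutation group if only the
identity preserves it. Tymoczko showed that the natural action of $S_{k+1}$
is, up to fixed points, the unique smallest permutation group that cannot be
distinguished with $k$ labels.

We solve the corresponding extremal problem with the degree prescribed. For
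$k\ge 20$, a transitive group of degree $n$ that cannot be distinguished with
$k$ labels has order at least $(n/k)(k!)^{n/k}$, and this is attained for
every multiple $n\ge 2k$ of $k$. Outside one explicit family we prove a larger
sharp bound and determine the groups attaining it. Tymoczko's theorem is the
case $n=k+1$.

For every $k$ we also characterize the actions with distinguishing number
greater than $k$ of all groups of order less than $2(k!)^2$.
\end{abstract}

\section{Introduction}

A caretaker keeps identical keys on a turntable. The turntable carries
$t\ge2$ identical bowls, and $k$ keys lie loose in each bowl. She would like
to tag the keys so that she can recognize each of them after the table has been
spun and the bowls shaken. Tags of $k$ colours are not enough: each bowl needs
all $k$ colours, and then the bowls look alike. This arrangement has $t(k!)^t$
symmetries. Could another arrangement of $kt$ keys, again with all positions
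alike, defeat $k$ colours with fewer symmetries? We show that for $k\ge 20$ it
could not.

Distinguishing numbers were introduced for graphs by Albertson and Collins
\cite{AC} and for group actions by Tymoczko \cite{T}. If a finite group
$\Gamma$ acts on a finite set $X$, then $D_\Gamma(X)$ is the least number of
labels in a labelling of $X$ preserved only by the kernel of the action. It
depends only on the induced group $G\le\Sym(X)$, and we also write it $D(G)$.
Tymoczko proved that $D_\Gamma(X)>k$ forces $|\Gamma|\ge(k+1)!$. Her main
theorem says that when equality holds, $\Gamma$ acts as $S_{k+1}$ on $k+1$
points and fixes the rest.

Later work has taken two directions. The first fixes the abstract group. Chan
\cite{C1} bounded the distinguishing numbers of nilpotent and supersolvable
groups, Ji \cite{J} studied the actions of $S_n$ with distinguishing number
$n-1$, and Grech and Kisielewicz \cite{GK} treated all actions of $S_n$. The
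second takes the degree into account. Following Burness and Seress \cite{BS},
Duyan, Halasi and Mar\'oti \cite{DHM} proved that $D(G)\le 48|G|^{1/n}$ for
every transitive group $G$ of degree $n$, as a step in their proof of Pyber's
base size conjecture. So $D(G)>k$ implies $|G|\ge((k+1)/48)^n$. Our main
theorem gives the exact bound.

\begin{theorem}\label{main}
Let $k\ge20$, and let $G$ be a transitive group of degree $n$ with $D(G)>k$.
\begin{enumerate}
\item[(a)] We have
\[ |G|\ \ge\ \frac nk\,(k!)^{n/k}. \]
For every $t\ge2$ the group $S_k\wr C_t$ attains this bound with $n=kt$.
\item[(b)] Unless $n=kt$ and $A_k^t\le G\le S_k\wr S_t$ for some $t$, we have
the larger bound
\[ |G|\ \ge\ \frac{2n}{k+1}\left(\frac{(k+1)!}{2}\right)^{n/(k+1)}. \]
Equality holds exactly when $G$ acts regularly on a system of $t$ blocks of
size $k+1$, and the kernel consists of all elements of $S_{k+1}^t$ whose
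components have the same sign. Every such group has $D(G)>k$.
\end{enumerate}
\end{theorem}

For $n=k+1$ the bound in (b) is $(k+1)!$ and the extremal group is $S_{k+1}$.
Some restriction on $k$ is necessary, since (a) is false for $k=2$ and $k=3$.
We do not settle the cases $4\le k\le19$.

Our second theorem holds for every $k$ and does not assume transitivity. For
$Y\subseteq X$ we regard $\Sym(Y)$ and $\Alt(Y)$ as fixing every point outside
$Y$.

\begin{theorem}\label{small}
Let $G\le\Sym(X)$ have order less than $2(k!)^2$. Then $D(G)>k$ if and only if
$G$ contains $\Sym(Y)$ with $|Y|=k+1$ or $\Alt(Y)$ with $|Y|=k+2$.
\end{theorem}

For $k\ge2$ we have $(k+1)!<2(k!)^2$, so this includes Tymoczko's theorem. The
group $S_k\wr S_2$ shows that the range cannot be enlarged.

Section \ref{sec:small} proves Theorem \ref{small} by elementary means.
Section \ref{sec:arrays} shows that a large distinguishing number is always
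caused by an alternating group permuting many short rows of points. Section
\ref{sec:matroid} constructs distinguishing labellings supported on an
independent set of a matroid. These are needed for the subgroups of
$S_k\wr S_t$ containing $A_k^t$, where the bound is exact. The case $t=2$ of
this family was treated by Chen, Devillers, Morgan and Rober \cite{CDMR}.
Section \ref{sec:main} proves Theorem \ref{main} and discusses small $k$.

The classification of finite simple groups enters only through the following
result of Seress \cite[Theorem 2]{S} and Dolfi \cite[Lemma 1]{D}.

\begin{theorem}[Seress, Dolfi]\label{SD}
A primitive group of degree $m$ that does not contain $A_m$ has distinguishing
number at most $4$.
\end{theorem}

\section{Distinguishing groups of small order}\label{sec:small}

In this section we fix notation and prove Theorem \ref{small}. The proof
follows Tymoczko's method of spending one label at a time, but it spends the
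label on a pair of points, which may lie in the same orbit.

All groups and sets are finite. Let $G\le\Sym(X)$. We write $G_Y$ for the
setwise stabilizer of $Y\subseteq X$, and $G^Y$ for the group that $G_Y$
induces on $Y$. The stabilizer of a point or labelling $u$ is $G_u$. The {\em
support} of an element or subgroup is the set of points it moves. We put
$k^{\underline m}=k(k-1)\cdots(k-m+1)$.

The first lemma collects observations from \cite{T}.

\begin{lemma}\label{basic}
If $D(G)>k$, then some orbit $O$ has $D(G^O)>k$, and so $|O|>k$. If $Z$ meets
each orbit at most once, then $D(G_Z)\ge D(G)-1$. Finally, $|G|\ge D(G)!$.
\end{lemma}

\begin{proof}
For the first claim, label the orbits separately. For the second, give $Z$ a
new label. The third follows by induction, passing to the stabilizer of a point
in a longest orbit.
\end{proof}

We need two classical facts about $3$-cycles. First, the maximal sets $B$ with
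$|B|\ge3$ and $\Alt(B)\le G$ are pairwise disjoint. We call them the {\em
alternating blocks} of $G$. Second, by Bochert's argument \cite{B}, a group of
degree $n$ with no $3$-cycle has a base of size at most $n/2$, and hence
$D(G)\le n/2+1$. Indeed, if a smallest base $Z$ is larger, then some $g\ne1$ is
supported in $Z$. Take $x$ moved by $g$, and $h\ne1$ fixing $Z\setminus\{x\}$
pointwise. The supports of $g$ and $h$ meet only in $x$, so $[g,h]$ is a
$3$-cycle.

\begin{proof}[Proof of Theorem \ref{small}]
The two subgroups have distinguishing number $k+1$, so the condition is
sufficient. We prove necessity by induction on $k$, the case $k=1$ being
vacuous. Let $k\ge2$, and let $G$ be a counterexample of least order, without
fixed points. Every proper subgroup can be distinguished with $k$ labels. This
applies to the kernel on any orbit $O$, so $D(G^O)>k$ for every $O$.

We first find a pair $Y=\{x,y\}$ with $|G:G_Y|\ge k^2$ and $(x\,y)\notin G$.
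If $G$ is intransitive, let $Z$ be a set of orbit representatives. By Lemma
\ref{basic}, $G_Z$ has an orbit of length at least $k$. Take $y$ in this orbit
and $x\in Z$ in a different $G$-orbit.

Suppose that $G$ is transitive of degree $n$. We claim that $n\ge2k$. This
follows from Bochert's bound if there is no $3$-cycle. Otherwise there are $t$
alternating blocks of size $m=n/t$, and $t\ge2$ because $A_n$ and $S_n$ are not
counterexamples. If $n<2k$ then $m,t<k$, and using a different set of $m$ labels
on each block distinguishes $G$. So $n\ge2k$. Take any $x$, and take $y$ in a
$G_x$-orbit of length at least $k$. Then $|G:G_Y|\ge nk/2\ge k^2$. If $(x\,y)$
were in $G$, its conjugates under $G_x$ would generate a symmetric group on at
least $k+1$ points.

In both cases $G_Y$ acts faithfully on $X\setminus Y$. It needs at least $k$
labels there, since otherwise we could give $Y$ a new label. Its order is less
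than $2((k-1)!)^2$. Thus $k\ge3$, and by induction its action on $X\setminus Y$
contains a symmetric group on $k$ points or an alternating group on $k+1$
points. Taking commutators, we see that $G$ has an alternating block $B$ with
$|B|\ge k$, and that $G^B=S_k$ if $|B|=k$.

If $G$ is intransitive, then $\Alt(B)$ lies in the kernel on some orbit, so
$|G|\ge(k!/2)(k+1)!\ge2(k!)^2$. Hence $G$ is transitive with $t\ge2$
alternating blocks. If $|B|>k$ then $|G|\ge2((k+1)!/2)^2$, which is again too
large. So $|B|=k$ and $|G|\ge2t(k!/2)^t$, which forces $t=2$. Since
$G\ne S_k\wr S_2$, it contains no transposition. A labelling that uses exactly
$k$ labels on one block and $k-1$ on the other therefore distinguishes $G$, a
contradiction.
\end{proof}

\section{Distinguishing groups using arrays}\label{sec:arrays}

In this section we identify the subgroups responsible for a large
distinguishing number, which we call tall arrays. Proposition \ref{tame} shows
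that eight labels suffice in their absence. Theorem \ref{arrays} shows that $k$
labels suffice if none of them is too large.

We begin with a way to make many labellings from one. Let $P$ act on a linearly
ordered set. Call an integer labelling {\em leading} if it is lexicographically
greatest in its $P$-orbit. The next lemma rests on the familiar multiplicativity
of leading monomials. Lei, Wang and Zhao \cite{LWZ} use a related extremal
choice within an orbit to control stabilizers of list colourings.

\begin{lemma}\label{add}
If $u$ and $v$ are leading, then $u+v$ is leading and $P_{u+v}=P_u\cap P_v$.
Consequently, if $P\le S_m$ and $u$ is any labelling with $s$ labels, then there
are $\binom{m+j}{m}$ labellings with values in $\{0,\dots,s+j-1\}$, in distinct
$P$-orbits, whose stabilizers lie in $P_u$.
\end{lemma}

\begin{proof}
For $g\in P$ we have $gu\le u$ and $gv\le v$. Hence $g(u+v)\le u+v$, with
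equality only if $gu=u$ and $gv=v$. For the consequence we may assume that $u$
is leading with values in $\{0,\dots,s-1\}$. Add to it each leading $v$ with
values in $\{0,\dots,j\}$. There is at least one such $v$ for each multiset of
values.
\end{proof}

For $m\ge5$, call a group {\em $m$-headed} if it has a unique maximal normal
subgroup and the quotient is $A_m$. Such a group is perfect, and it acts
trivially on any set of fewer than $m$ points. The following facts belong to
Wielandt's theory of subnormal subgroups \cite{W}. We include the short proofs.

\begin{lemma}\label{wielandt}
\begin{enumerate}
\item[(i)] Let $\pi:G\to S_m$ have image containing $A_m$, where $m\ge5$. Among
the subnormal subgroups not contained in $\ker\pi$ there is a least one. It is
normal and $m$-headed.
\item[(ii)] Let $R$ and $S$ be subnormal in $G$, with $R$ being $m$-headed. If
$R\not\le S$, then $S$ normalizes $R$.
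\end{enumerate}
\end{lemma}

\begin{proof}
(i) The subgroups in question have images containing $A_m$. If $A$ and $B$ are
two of them and $B$ is normal, then a long enough commutator $[B,A,\dots,A]$
lies in $A\cap B$ and has image $A_m$. Repeating this along a subnormal series
for $B$ shows that the family is closed under intersection. Its least member is
normal and perfect, and all proper normal subgroups of that member lie in
$\ker\pi$.

(ii) We may assume that $G=\langle R,S\rangle$. The normal closure $N$ of $S$
is proper, and $G=RN$. So $R\cap N$ is a proper normal subgroup of $R$, and the
map $R\to A_m$ extends to $G$. Now $R$ is the subgroup given by (i).
\end{proof}

An {\em array} of $G\le\Sym(X)$ is an $m$-headed subnormal subgroup $R$ whose
support is partitioned into $m$ {\em rows}, which $R$ permutes as $A_m$. The
size $y$ of a row is the {\em width}. The array is {\em tall} if $m>2y^2$.

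\begin{lemma}\label{structure}
Let $R$ be a tall array with support $\Sigma$, and let $L$ be the group induced
on $\Sigma$ by the normalizer of $R$. Then $L$ permutes the rows. Let $Y$ be the
first row and $U=L^Y$. We can write $\Sigma=\{1,\dots,m\}\times Y$ and find
$Q\trianglelefteq U$ such that the following hold.
\begin{enumerate}
\item[(i)] $R$ contains $A_m$ acting on the first coordinate alone.
\item[(ii)] Each $g\in L$ has the form $(i,z)\mapsto(\sigma i,g_iz)$, where the
components $g_i$ lie in a single coset of $Q$ in $U$.
\item[(iii)] $|R|\ge|Q|^{m-1}m!/2$.
\item[(iv)] The group $[Q,Q]$, acting on $Y$ alone, is subnormal in $G$.
\end{enumerate}
\end{lemma}

\begin{proof}
There is an odd prime $p>y$ with $2p-1\le m$: take $p=3$ if $y\le2$, and use
Bertrand's postulate otherwise. A $p$-element of $R$ fixes pointwise every row
that it stabilizes. So its support is a union of rows, and any $p$ rows form the
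support of an element of order $p$ that permutes them cyclically. Two points of
$\Sigma$ are therefore in the same row if and only if each $p$-element of $R$
moves both or neither. Hence $L$ permutes the rows.

Take two such elements of order $p$ with exactly one row in common, and use them
to identify their rows with the common one. They then act on the first
coordinate alone. Their commutator is a {\em row cycle}, by which we mean an
element of order $3$ that permutes three rows cyclically and fixes all other
points. By conjugation, any three rows support a row cycle in $R$. In the same
way, two row cycles with one common row give coordinates on five rows for which
$R$ contains $A_5$.

Suppose that we have coordinates on $j$ rows for which $R$ contains $A_j$, where
$5\le j<m$. Conjugate $(1\,2\,3)$ by a row cycle on rows $3,4,j+1$ to obtain a
row cycle on rows $1,2,j+1$. It maps row $1$ to row $2$ preserving coordinates,
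so we may use it to put coordinates on row $j+1$. Then $R$ contains $A_{j+1}$.
This proves (i), and it follows that all components of elements of $L$ lie in
$U$.

Let $\mathcal E$ consist of the elements of $L$ that stabilize every row and are
supported on at most three rows. Let $Q$ be the set of their components. Since
$A_m$ is $3$-transitive, $Q$ is the group of first components of those members
of $\mathcal E$ supported on rows $1,2,3$. It is normal in $U$ because
$\mathcal E$ is closed under conjugation. Given $g$ as in (ii), let $\tau$ be a
$3$-cycle with $\tau i=j$, and put $\tau_1=\sigma\tau\sigma^{-1}$. Then
$g^{-1}\tau_1^{-1}g\tau$ lies in $\mathcal E$ and has $g_i^{-1}g_j$ as a
component. This proves (ii).

The commutator of $(q,a,b,1,\dots,1)\in\mathcal E$ with $(1\,4\,5)$ lies in $R$.
It has components $q$ and $q^{-1}$ in two rows and is trivial elsewhere. So $R$
contains all elements of this form. They generate a group projecting onto
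$Q^{m-1}$, which gives (iii). The commutators of elements $(q,q^{-1},1,\dots)$
with elements $(r,1,r^{-1},1,\dots)$ generate $[Q,Q]$ on the first row alone.
This subgroup is normal in the kernel of $R$ on rows, which gives (iv).
\end{proof}

\begin{lemma}\label{nested}
If the supports of two distinct tall arrays meet, then the support of one lies
in a single row of the other.
\end{lemma}

\begin{proof}
Let the arrays be $R$ and $R_1$, with $m\ge m_1$ rows of widths $y$ and $y_1$.
If $R<R_1$, then $R$ stabilizes each row of $R_1$, and so is trivial because
$y_1<m$. Thus $R\not\le R_1$, and $R_1$ normalizes $R$ by Lemma \ref{wielandt}.
If $R_1$ moved a row of $R$, then a long commutator
$[R,R_1,\dots,R_1]\le R\cap R_1$ would induce $A_m$ on the rows, giving
$R\le R_1$. So $R_1$ stabilizes each row of $R$.

It acts nontrivially on some row $Y$, so $m_1\le y$. Its support has
$m_1y_1<y^2<m/2$ points and therefore misses two rows. Let $R_2\ne R_1$ be its
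conjugate by a row cycle on $Y$ and these two rows. By Lemma \ref{wielandt},
$R_1$ and $R_2$ normalize each other. They induce the same perfect group on the
set $\Delta$ of points outside $Y$ moved by $R_1$. Hence so does $R_1\cap R_2$,
which contains $[R_1,R_2]$. Thus $R_1$ is the product of its proper normal
subgroup $R_1\cap R_2$ and its kernel on $\Delta$. As $R_1$ has a unique maximal
normal subgroup, that kernel is $R_1$, and $\Delta$ is empty.
\end{proof}

In particular, distinct conjugates of a tall array have disjoint supports, and
the group $L$ of Lemma \ref{structure} is $G^\Sigma$.

Suppose that $G$ preserves a partition of $X$ into {\em cells}. Call a subgroup
{\em rigid} if each of its elements fixes pointwise every cell that it
stabilizes. Put
\[ f(b)=2(b+1)^2. \]
The next proof shares the work of distinguishing an alternating group among the
blocks on which it acts diagonally, as is done in \cite{BS,DHM}.

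\begin{proposition}\label{tame}
Suppose that the support of every tall array of $G$ lies in a cell. Then there
is a labelling $u$ of the cells, with $0\le u(B)<f(|B|)$, that is preserved by
no nontrivial rigid subgroup of $G$.
\end{proposition}

\begin{proof}
For each orbit of $G$ on cells, choose a maximal chain of block systems. Their
blocks, regarded as subsets of $X$, are the {\em nodes} of a forest whose leaves
are the cells. A node $V$ that is not a cell has $m\ge2$ children of a common
size $b$, and $G_V$ induces a primitive group $P_V$ on them. Call $V$ {\em
large} if $m\ge5$, $m>b$ and $P_V\ge A_m$. For large $V$, let $R_V$ be the least
subnormal subgroup of $G_V$ that moves a child, as in Lemma \ref{wielandt}. A
{\em family} consists of all large nodes with a given group $R_V$.

\medskip\noindent{\em Step 1: templates.}
We give each node other than a cell a partition of its children, called its {\em
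template}. If $V$ is not large, the template is a distinguishing partition for
$P_V$ with at most $\max\{4,b\}$ parts, which exists by Theorem \ref{SD}. If $V$
is large, the template has $\min\{m,2b^2+1\}$ parts whose sizes differ by at most
one. We claim that these can be chosen so that the following holds.

\begin{quote}
$(*)$ Let $V_1,\dots,V_\ell$ be a family, where $V_i$ has $m$ children of size
$b_i$, and let $y=\sum b_i$. If $m\le2y^2$, then an element of $G$ stabilizing
every $V_i$ and every part of their templates stabilizes all their children.
\end{quote}

An element stabilizing every $V_i$ normalizes their common group $R$. Its action
on the children of any one $V_i$ determines, and is determined by, the
automorphism it induces on the quotient $A_m$ of $R$. So $(*)$ holds if some
template has $m$ parts. Assume then that $s_i=2b_i^2+1<m$ for all $i$.

If the actions of $R$ on the sets of children are equivalent, identify these sets
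by the equivalences. We need $m$ distinct tuples in $\prod_i\{1,\dots,s_i\}$ such
that, in each coordinate, the frequencies of the values differ by at most one. As
$(2a^2+1)(2b^2+1)\ge2(a+b)^2+1$, there are more than $m$ tuples available.
Choose $m$ of them minimizing the sum of the squares of all frequencies. If two
frequencies in one coordinate differed by more than one, some tuple could be
changed from the commoner value to the rarer without creating a repetition. This
would lower the sum.

Otherwise $m=6$, each template consists of three pairs, and two of the actions
differ by an outer automorphism $\alpha$ of $S_6$. The group
$E=\langle(1\,2),(3\,4),(5\,6)\rangle$ has $3,3,1$ elements in the involution
classes of sizes $15,45,15$, while $\alpha(E)$ has $1,3,3$. A random conjugate of
$E$ shares on average $3/15+9/45+3/15<1$ nonidentity elements with $\alpha(E)$.
So the two templates can be chosen to satisfy $(*)$.

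\medskip\noindent{\em Step 2: labels.}
Let $V$ have $m$ children of size $b$ and a template with $s$ parts. Call a
labelling of the children by $0,\dots,f(b)-1$ {\em suitable} if its stabilizer in
$P_V$ stabilizes each part of the template. Call two labellings {\em equivalent}
if they lie in the same orbit of $P_V$, or of $S_m$ when $V$ is large. By Lemma
\ref{add}, there are at least $\binom{m+f(b)-s}{m}$ inequivalent suitable
labellings.

This number is at least $f(mb)$. Indeed, either $s\le2b^2+1$, or else $b=1$ and
$s=4\le m$. In the respective cases we use
\[ \binom{m+4b+1}{m}\ge2(mb+1)^2\quad(m\ge2),\qquad
   \binom{m+4}{m}\ge2(m+1)^2\quad(m\ge4). \]
Each inequality holds for the first value of $m$, and its left side grows by a
larger factor than its right side when $m$ increases by one.

For one node in each $G$-orbit, choose $f(mb)$ equivalence classes containing
suitable labellings and number them from $0$. Transport the numbered classes to
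the other nodes by $G$. At every node, each numbered class contains a suitable
labelling. For a node that is not large, this is because suitable means
distinguishing. For a large node, it is because all templates in the orbit have
the same part sizes.

Label the roots $0$ and work down the forest. Give the children of a node labelled
$i$ a suitable labelling in class $i$. Let $u$ be the resulting labelling of the
cells. The label of a node is determined $G$-invariantly by the labels of its
children. So $G_u$ preserves the labels of all nodes.

\medskip\noindent{\em Step 3: rigid subgroups.}
Suppose that $J\le G_u$ is rigid and nontrivial, and let $N$ be its normal closure
in $G$. Then $N$ stabilizes a node if and only if $J$ stabilizes every node in its
$G$-orbit. By rigidity, $N$ fixes pointwise every cell that it stabilizes. So the
support of $N$ is covered by the {\em frontier} nodes, those which are stabilized
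by $N$ but have a child that is not. Every frontier node is large, since otherwise
$J$ would stabilize all children of all nodes in its orbit.

Choose a frontier node $V$ with the greatest number $m$ of children. Replacing it
within its orbit, we may assume that $J$ moves one of them. Put $R=R_V$. Then
$R\trianglelefteq N$, so $R$ is subnormal in $G$ and in $G_W$ for every frontier
node $W$. If $R$ moves a child of $W$, it induces the alternating group on the
children, and $R_W=R$ because $R$ is $m$-headed. Otherwise $R$ fixes $W$ pointwise,
because the children of $W$ have fewer than $m$ points.

So the support of $R$ is the union of the frontier nodes in the family of $V$.
These nodes form the whole family. Indeed, $R$ is transitive on the children of
each member of the family, so each member lies in the support of $R$ and no member
properly contains another.

Let $y$ be as in $(*)$. If $m\le2y^2$, then $(*)$ shows that $J$ stabilizes every
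child of $V$, contrary to our choice. If $m>2y^2$, then either $m\ne6$ or the family
has one member, so the actions on children are equivalent. The unions of
corresponding children are then rows that make $R$ a tall array. Its support
contains $V$ and so lies in no cell. This contradicts the hypothesis.
\end{proof}

We can now pass through the tall arrays from the smallest to the largest, counting
distinguishing labellings as we go.

\begin{theorem}\label{arrays}
Let $k\ge20$ and $G\le\Sym(X)$. Suppose that every tall array $R$ of $G$, with $m$
rows of width $y$, satisfies $|R|\le(k/2)^{my}$, and also $m\le k/2$ if $y=1$. Then
$D(G)\le k$.
\end{theorem}

\begin{proof}
Put $\lambda=k/2$. Let $B$ be a single point or the support of a tall array. A {\em
type} on $B$ is a regular orbit of $G^B$ on the labellings $B\to\{1,\dots,k\}$.
Number the types $0,\dots,r_B-1$ in a $G$-invariant way, and put
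\[ w(B)=|G^B|\,\bigl(r_B-f(|B|)+1\bigr). \]
A single point has $r_B=k$ and $w(B)=k-7\ge1.3\lambda$. We claim that the support
$\Sigma$ of every tall array satisfies
\begin{equation}\label{claim}
 r_\Sigma\ge2f(|\Sigma|)\qquad\text{and}\qquad
 w(\Sigma)\ge|\Sigma|\,\lambda^{|\Sigma|}.
\end{equation}

The claim implies the theorem. Take as cells the maximal supports of tall arrays,
which are disjoint by Lemma \ref{nested}, and the remaining single points. Take $u$
from Proposition \ref{tame}, and give each cell $B$ a labelling of type $u(B)$. The
stabilizer of the result is rigid and preserves $u$, so it is trivial.

We prove \eqref{claim} by induction on $|\Sigma|=my$. Let
$\nu=r_\Sigma|G^\Sigma|$ be the number of labellings that distinguish $G^\Sigma$.

If $y=1$, then $5\le m\le k/2$ and all injective labellings are distinguishing.
Thus $r_\Sigma\ge\binom k5\ge5(k+2)^2\ge10f(m)$. Pairing the factors $i$ and $m-i$
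gives
\[ \nu/\lambda^m\ge\prod_{i=0}^{m}(2-i/m)\ge2^{(m+1)/2}. \]
Hence $w(\Sigma)\ge0.9\nu\ge m\lambda^m$.

Now let $y\ge2$, so that $m\ge9$, and use the notation of Lemma \ref{structure}. We
have $m!\ge4(m/e)^m$ and $|Q|\le y!\le2(1.21)^{y^2}\le2(1.1)^m$. Part (iii) of that
lemma gives $(m|Q|/e)^m\le|R||Q|/2\le(1.1\lambda^y)^m$, and so
\begin{equation}\label{room}
 m|Q|\le3\lambda^y.
\end{equation}
We shall choose labellings $c_0,\dots,c_{\ell-1}$ of $Y$, called {\em markers}, with
$1\le\ell\le y$. We shall also choose a $U$-invariant set $\mathcal A$ of labellings
of $Y$ that distinguish $Q$. They will have these properties.
\begin{enumerate}
\item[(M1)] The markers lie in distinct $U$-orbits outside $\mathcal A$.
\item[(M2)] If $g_0,\dots,g_{\ell-1}\in U$ lie in one coset of $Q$ and each $g_i$
preserves $c_i$, then $g_0=1$.
\item[(M3)] $|\mathcal A|\ge3.78\lambda^y$, and $\omega=|\mathcal A|/|Q|$ is at least
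$78$.
\end{enumerate}

Given these, put the markers on the first $\ell$ rows. On the other rows put members
of $\mathcal A$ from distinct $Q$-orbits. An element of $G^\Sigma$ carrying one such
labelling to another stabilizes each marker row by (M1). All its components lie in
$Q$ by (M2) and Lemma \ref{structure}(ii). It follows that these labellings
distinguish $G^\Sigma$, and that different sets of $Q$-orbits give different types.
By \eqref{room} we have $\omega\ge1.26m$, so $4\le m-\ell\le\omega-4$. Therefore
\[ r_\Sigma\ge\binom\omega{m-\ell}\ge\binom\omega4\ge3\omega^3\ge3m^3\ge2f(my). \]
In particular $w(\Sigma)\ge\nu/2$. It remains to make the choices and to show that
$\nu\ge2my\lambda^{my}$.

\medskip\noindent{\em Case 1: $y\le k/2$.}
Use one marker $c_0$, which may be any injective labelling. Let $\mathcal A$ consist
of the injective labellings whose image differs from that of $c_0$. Then (M1) and
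(M2) are clear. Also $\omega\ge\binom ky-1\ge189$, and
\[ |\mathcal A|=k^{\underline y}\Bigl(1-\tbinom ky^{-1}\Bigr)
   \ge3.8\lambda^y\cdot\frac{189}{190}=3.78\lambda^y. \]
Counting the choices for all rows, including the marker, and using \eqref{room}, we
obtain
\[ \frac{\nu}{\lambda^{my}}\ge\prod_{i=0}^{m-1}\Bigl(3.78-\frac{3i}m\Bigr)
   \ge\exp\Bigl(m\int_0^1\ln(3.78-3x)\,dx\Bigr). \]
The integral is $0.74\ldots>\ln2$, so this is at least $2^m\ge2my$.

\medskip\noindent{\em Case 2: $y>k/2$.}
Here $y\ge11$, $m>22y$ and $m\ge243$. Partition $Y$ into cells: the maximal supports
of tall arrays of $G$ contained in $Y$, and the remaining single points. The group
$U$ permutes these cells and respects their types. Let $\ell$ be the number of cells,
and order them. A tall array of $Q$ is perfect, so it is a tall array of $G$ by Lemma
\ref{structure}(iv). Hence Proposition \ref{tame} applies to $Q$ and gives a labelling
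$u$ of the cells. Since $Q\trianglelefteq U$, we may take $u$ to be leading for $U$.

A {\em lift} of a labelling $\psi$ of the cells is a labelling of $Y$ that has type
$\psi(B)$ on each cell $B$. Let $v$ be leading, with $0\le v(B)\le r_B-f(|B|)$. The
stabilizer in $Q$ of a lift of $u+v$ is rigid, and it preserves $u$ by Lemma
\ref{add}. So it is trivial. Let $\mathcal A$ consist of the $U$-images of all such
lifts, omitting those $v$ that take only the values $0$ and $1$.

By Lemma \ref{add}, distinct $v$ give distinct orbits, and the orbit of $u+v$ is at
least as long as that of $v$. Each $r_B-f(|B|)+1$ is at least $13$, by induction.
Therefore
\[ |\mathcal A|\ge\Bigl(\prod_B\bigl(r_B-f(|B|)+1\bigr)-2^\ell\Bigr)\prod_B|G^B|
   \ge\frac{11}{13}\prod_Bw(B)\ge\frac{11}{13}\,y\lambda^y. \]
In the last step, a single point contributes a factor of at least $1.3$ to
$\prod w(B)/\lambda^y$, and any other cell a factor of at least $|B|\ge5$. Their
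product is at least $y$, since $1.3^y\ge y$, and since $1.3b\ge b+1$ for $b\ge5$.
With \eqref{room} this gives (M3).

Types are regular orbits, so we can choose $G$-equivariant bijections from each type
on a cell to the next type. Let $c_0$ be a lift of $u$. For $i<\ell$, obtain $c_i$ by
applying these bijections on the first $i$ cells. Then $c_i$ is a lift of $u+v_i$,
where $v_i$ is the indicator of the first $i$ cells. Every $v_i$ is leading, so (M1)
holds. In (M2), the element $g_i$ preserves $u+v_i$, hence $v_i$, and hence $c_0$. As
$c_0$ distinguishes $Q$, we get $g_i=g_0$. So $g_0$ preserves every $v_i$ and thus
stabilizes every cell. Since it preserves $c_0$, it is trivial.

Finally, $|\mathcal A|-m|Q|\ge(11y/13-3)\lambda^y\ge y^{2/3}\lambda^y$. Using
$\ell\le y$ and $\lambda<y$, we find
\[ \frac\nu{\lambda^{my}}\ge\frac{(y^{2/3}\lambda^y)^{m-y}}{\lambda^{my}}
   \ge y^{2(m-y)/3-y^2}\ge y^{m/8}\ge2my.\qedhere \]
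\end{proof}

\section{Distinguishing groups using independent sets}\label{sec:matroid}

Suppose that $A_k^t\le G\le S_k\wr S_t$. With $k$ labels, blocks can be told apart by
repeating a label on some of them. This leaves a transposition available on each such
block, and no product of these transpositions may lie in $G$. The sets of blocks
meeting this condition are the independent sets of a matroid. In this section we show
that a matroid of large enough rank has an independent set that carries a
distinguishing labelling.

Recall that $\delta$ is {\em supermodular} if
$\delta(S\cup T)+\delta(S\cap T)\ge\delta(S)+\delta(T)$. The next lemma is proved by
splitting along a tight set, as in the usual induction for Hall's marriage theorem.

\begin{lemma}\label{hall}
Let $M$ be a matroid on $E$. Let $\delta$ be a real supermodular function on the
subsets of $E$, with $\delta(\emptyset)=0$. Suppose that $\delta(T)-\delta(S)$ is
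either $0$ or at least $1$ whenever $S\subseteq T$, and that $\delta(S)<\rk(S)+1$ for
all $S$. Then there is an independent set $I$ with $\delta(S)\le2|I\cap S|$ for all
$S$.
\end{lemma}

\begin{proof}
Induct on $|E|$, and then on the number of elements that are neither loops nor
coloops. If there are no such elements, let $I$ be the set of coloops. Then
$\delta(S)<|I\cap S|+1$. This suffices, because $\delta(S)<1$ implies $\delta(S)=0$.

Suppose that $\delta(F)\ge\rk(F)$ for some nonempty proper subset $F$. The hypotheses
hold for the restriction $M|F$ with $\delta$, and for the contraction $M/F$ with
$S\mapsto\delta(S\cup F)-\delta(F)$. The union of the two resulting sets is
independent. It has the required property because
\[ \delta(S)\le\delta(S\cap F)+\bigl(\delta(S\cup F)-\delta(F)\bigr). \]

Otherwise $\delta(F)<\rk(F)$ for all such $F$. Choose $x$ that is neither a loop nor a
coloop, and replace $M$ by $M/x$ with $x$ added as a coloop. Ranks fall by at most
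one, and the rank of $E$ is unchanged, so the hypotheses still hold. Independent sets
of the new matroid are independent in $M$, and induction applies.
\end{proof}

We also use Rado's theorem \cite{R}: a list of subsets of a matroid has an independent
system of distinct representatives if the union of any $i$ of them has rank at least
$i$.

\begin{proposition}\label{matroid}
Let $H\le\Sym(E)$ be transitive and preserve a matroid $M$ of rank $\rho$. If the
point stabilizers satisfy $|H_x|<2^\rho$, then $H$ has a distinguishing labelling
$E\to\{0,1,\dots,201\}$ whose nonzero labels occupy an independent set.
\end{proposition}

\begin{proof}
Let $H[S]$ be the group of elements supported in $S$, and put
$\delta(S)=\log_2|H[S]|$. This function is supermodular, because
$H[S]\cap H[T]=H[S\cap T]$ and $H[S]H[T]\subseteq H[S\cup T]$. Its nonzero increments
are at least $1$, and $\delta(S)<\rho$ for $S\ne E$.

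We twice use an uncrossing argument familiar from the theory of atoms of
vertex-transitive graphs. Let $\phi$ be supermodular and $H$-invariant. Among the
proper subsets maximizing $\phi$, let $S$ be a largest one. Then
\begin{equation}\label{atom}
 hS\ne S\quad\text{implies}\quad S\cup hS=E\qquad(h\in H),
\end{equation}
since $\phi(S\cup hS)\ge2\phi(S)-\phi(S\cap hS)\ge\phi(S)$.

Apply this first to $\phi=\delta-\rk$, and let $W=E\setminus S$. By \eqref{atom}, the
images $W_1,\dots,W_s$ of $W$ form a block system, possibly with $s=1$. Since
$\phi(S)\ge\phi(\emptyset)=0$, we have $\rk(S)\le\delta(S)<\rho$. Choose $x\in W$
outside the closure of $S$. For nonempty $A\subseteq W\setminus\{x\}$, the choice of
$S$ gives
\[ \delta(S\cup A)-\delta(S)<\rk(S\cup A)-\rk(S)\le\rk_{M/(S\cup\{x\})}(A)+1. \]
Apply Lemma \ref{hall} to the function on the left, and add $x$ to the resulting set.
We get a set $I_W\subseteq W$, independent in $M/S$, with
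$|H[S\cup A]:H[S]|\le4^{|I_W\cap A|}$ for all such $A$. Transporting this to each
block gives $x_i\in I_i\subseteq W_i$ with the following property.

\begin{quote}
$(**)$ A subgroup that fixes $x_i$ and moves at most $z$ points of $I_i$ induces a
group of order at most $4^z$ on $W_i$.
\end{quote}

Each $I_i$ is independent in $M/(E\setminus W_i)$, so $I^*=\bigcup I_i$ is independent
and $\rho\ge s$. Put $j=\lfloor\rho/s\rfloor\ge1$ and $c=|I_W|$. Let $A$ be a union of
$a$ blocks. Averaging over the images of a basis shows that $\rk(A)\ge a\rho/s\ge aj$.
Also $\rk(A\cup I^*)=\rk(A)+(s-a)c$. So $A\setminus I^*$ has rank at least $a(j-c)$ in
$M/I^*$. By Rado's theorem, $I^*$ extends to an independent set $I$ with at least $j$
points in every block.

We next show that a union $A$ of $a<s$ blocks satisfies
\begin{equation}\label{density}
 \delta(A)\le2a\rho/s\le4aj.
\end{equation}
We may assume that $s\ge2$. Let $\theta$ be the greatest value of $\delta(A)/a$ with
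$0<a<s$. The argument for \eqref{atom} applies to the function $\delta(A)-\theta a$ on
unions of blocks. It shows that $\theta$ is attained with $a\ge s/2$. Hence
$\theta\le2\rho/s$, as required.

Let $J$ be the subgroup of $H$ that stabilizes $I$, stabilizes $\{x_1,\dots,x_s\}$ and
fixes $x_1$. Take any $J_0\le J$, and let $A\ne E$ be the union of the blocks that
$J_0$ moves. In each other block $J_0$ fixes $x_i$. By $(**)$, it induces on
$E\setminus A$ a group of order at most $4^z$, where $z$ is the number of points of
$I\setminus A$ that it moves. The kernel lies in $H[A]$, which has order at most
$16^{|I\cap A|}$ by \eqref{density}. Thus every subgroup of $J$ moving $d$ points of
$I$ has order at most $16^d$.

In particular $J$ acts faithfully on $I$. Since $m!/2\le16^m$ implies $m\le16e<50$,
this action satisfies the hypothesis of Theorem \ref{arrays} with $k=100$. Distinguish
it with the labels $1,\dots,100$. Then add $100$ to the labels of $x_2,\dots,x_s$,
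relabel $x_1$ with $201$, and give the label $0$ to $E\setminus I$. An element
preserving the result lies in $J$ and preserves the original labelling of $I$, so it
is trivial.
\end{proof}

\section{Distinguishing transitive groups}\label{sec:main}

We now prove the main theorem. Groups with no tall array of width one are covered by
Theorem \ref{arrays}. For the others we count the ways to label a block, as in Chan's
work on wreath products \cite{C2}. When the blocks have size exactly $k$ we use
Proposition \ref{matroid}.

\begin{proof}[Proof of Theorem \ref{main}]
We induct on $n$, for all $k\ge20$ at once. Note that $n\ge k+1$. Put
\[ a_j=(j!)^{1/j},\qquad \beta=\bigl((k+1)!/2\bigr)^{1/(k+1)},\qquad
   F=\frac{2n}{k+1}\,\beta^n. \]
Stirling's bound gives $j!\ge e^2(j/e)^j$ for $j\ge20$, and so $a_j\ge(j+2)/e$. The
inequality of arithmetic and geometric means gives $a_k<(k+1)/2$, and so $\beta>a_k$.
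Hence $F$, the bound in (b), exceeds the bound in (a).

We also have $2(k+1)!\le(k/2)^{k+1}$. This holds for $k=20$, and increasing $k$ by one
multiplies the right side by more than $e(k+1)/2>k+2$. Therefore
\begin{equation}\label{half}
 \beta<k/2\qquad\text{and}\qquad F\le4^{n/(k+1)}\beta^n\le(k/2)^n.
\end{equation}

Suppose first that $G$ has no tall array of width one. By Lemma \ref{nested}, a tall
array $R$ has $n/(my)$ conjugates with disjoint supports, so $|R|\le|G|^{my/n}$. Since
$D(G)>k$, Theorem \ref{arrays} shows that $|G|>(k/2)^n\ge F$.

Otherwise $A_m^t\le G\le S_m\wr S_t$ with $m\ge5$ and $n=mt$. Let $H$ be the group
induced on the $t$ blocks, and let $H_x$ be a point stabilizer in $H$. The signs of
the components of the elements of the kernel form a subspace $C$ of $\mathbb F_2^t$,
and
\begin{equation}\label{order}
 |G|=(m!/2)^t\,|C|\,|H|.
\end{equation}

\medskip\noindent{\em Case 1: $m=k$.}
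The images of the unit vectors in $\mathbb F_2^t/C$ define an $H$-invariant matroid on
the blocks, of rank $\rho=t-\dim C$. If $|G|<t(k!)^t$, then \eqref{order} gives
$|H_x|<2^\rho$. Take a labelling of the blocks from Proposition \ref{matroid}, and let
$I$ be the independent set on which it is nonzero.

On each block outside $I$ use all $k$ labels. On each block in $I$ repeat one label and
omit another. There are $k(k-1)\ge201$ multisets of this kind, so the choice can record
the label of the block. An element of $G$ preserving the result stabilizes every block.
It is therefore a product of transpositions on distinct blocks of $I$. Its sign vector
lies in $C$ and is supported in $I$, so it is zero. Thus the element is trivial,
contradicting $D(G)>k$. Hence $|G|\ge t(k!)^t$.

\medskip\noindent{\em Case 2: $5\le m<k$.}
Put $r=\binom km\ge20$. A block can be labelled injectively with any of $r$ sets of
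labels, so $D(H)>r$. Thus $t>r$, and $|H|\ge(t/r)a_r^t$ by induction. By \eqref{order},
\[ |G|\ge\frac tr\,\gamma^t\beta^n,\qquad\text{where}\quad
   \gamma=\frac{a_r\,m!}{2\beta^m}. \]
We claim that $\gamma\ge1.2$. If $m=k-1$, then $r=k$ and
\[ \gamma=\frac{a_k\beta^2}{k(k+1)}\ge\frac{(k+2)^3}{e^3k(k+1)}
   \ge\frac{k+5}{e^3}>1.2. \]
If $5\le m\le k-2$, then $\gamma\ge k^{\underline m}/(2e\beta^m)$. This expression is
log-concave in $m$, so it suffices to check the two ends. At $m=5$ it is at least
$1.6^5/(2e)>1.9$. At $m=k-2$ it equals $\beta^3/(2e(k+1))\ge(k+2)^2/(2e^4)>4$. This
proves the claim. Hence $\gamma^t\ge1.2^{r+1}\ge2r$, and $|G|\ge2t\beta^n>F$.

\medskip\noindent{\em Case 3: $m\ge k+2$.}
By \eqref{half},
\[ \frac{m!}2=\frac m{k+1}\,\beta^{k+1}\prod_{i=k+1}^{m-1}i
   \ >\ \frac{2m}{k+1}\,\beta^m. \]
Hence $|G|\ge t(m!/2)^t>F$.

\medskip\noindent{\em Case 4: $m=k+1$.}
Here \eqref{order} reads $|G|=F|C||H_x|/2$. Suppose that $C=0$. Using all $k$ labels on
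every block distinguishes the kernel, and there are $k$ choices for the repeated label
on each block. So $D(H)>k$, whence $|H_x|\ge k!$ by Lemma \ref{basic}, and $|G|>F$.

If $C\ne0$, then $|G|\ge F$, with equality exactly when $H$ is regular and $|C|=2$. By
transitivity, $C$ then consists of the two constant vectors. These are the groups
described in (b). Conversely, any labelling with $k$ labels is preserved by a
transposition on each block of size $k+1$. The product of these transpositions lies in
every group of this kind, so all of them have $D(G)>k$.

\medskip
This proves both bounds and the statement about equality. Finally, $S_k\wr C_t$ has
order $t(k!)^t$, and for $t\ge2$ it needs more than $k$ labels, as we saw in the
introduction.
\end{proof}

Lemma \ref{basic} carries the bound over to arbitrary actions.

\begin{corollary}
If $\Gamma$ acts on $X$ with $D_\Gamma(X)>k\ge20$, then some orbit, of length $n>k$,
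cannot be distinguished with $k$ labels. Every such orbit satisfies
$|\Gamma|\ge(n/k)(k!)^{n/k}$.
\end{corollary}

By part (b), every group attaining the bound in Theorem \ref{main}(a) lies between
$A_k^t$ and $S_k\wr S_t$. Such a group need not be a wreath product. For example, take
the elements of $S_k\wr S_3$ whose three component signs have product $1$. They form a
group of order $3(k!)^3$. Given $k$ labels, either two blocks contain a repeated label
or two blocks contain every label. In both cases a nonidentity element of this group
preserves the labelling.

For small $k$ the bound can fail. The dihedral group of degree $5$ needs three labels,
and its order $10$ is less than $(5/2)2^{5/2}$. The group $S_2\wr S_3$ has only one
regular orbit on labellings with three labels. So $S_2\wr S_3\wr S_2$, of degree $12$,
needs more than three, and its order $4608$ is less than $4\cdot6^4=5184$. Both groups
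do satisfy the bound without its factor $n/k$. We leave the following open.

\begin{question}
Does Theorem \ref{main}(a) hold for $4\le k\le19$? For $k=2$ and $k=3$, must a
transitive group of degree $n$ with $D(G)>k$ have order greater than $(k!)^{n/k}$?
\end{question}

\end{document}
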